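\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newcommand{\TP}{\mathrm{TP}}
\newcommand{\NTP}{\mathrm{NTP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\monster}{\mathbb{M}}
\DeclareMathOperator{\tp}{tp}
\newcommand{\ind}{\mathrel{\ooalign{\hfil$\mid$\hfil\cr\raise-.5ex\hbox{$\smile$}\cr}}}

\title{Simple Types in Arbitrary Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casanovas asked whether forking is symmetric between realizations of a simple type and arbitrary tuples. Chernikov proved that it is in $\NTP_2$ theories. We show that it is not in general, but that over models symmetry always holds once forking is replaced by Kim-forking on the side of the arbitrary tuple. This form of symmetry characterizes the simple types. We also prove that, in any theory, a type is simple if and only if it is $\NTP_2$ and the structure induced on its realizations is simple. In particular, every co-simple type in an $\NTP_2$ theory is simple, which answers a question of Chernikov.
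\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theory which is far from simple may still have simple parts. Following Hart, Kim and Pillay~\cite{HKP}, a partial type $P$ is called \emph{simple} if dividing has local character for its extensions. Equivalently, no formula has the tree property with all paths realized in $P$. Among the realizations of a simple type, forking obeys the laws familiar from simple theories~\cite{KP}. Much less is known about how these realizations interact with the rest of the structure. The difficulty is that the tree property, unlike the order property, treats its two variables differently. Putting the \emph{parameters} of the tree in $P$ leads to a second notion, \emph{co-simplicity}, and it is co-simplicity that governs forking of arbitrary tuples over realizations of $P$.

Casanovas asked whether $a\ind^f b$ and $b\ind^f a$ are equivalent when $a$ realizes a simple type and $b$ is arbitrary. In~\cite[Section 6]{Che}, Chernikov gave a positive answer for $\NTP_2$ theories, by showing that there simple types over extension bases are co-simple. He left open what happens in arbitrary theories. He also asked about the converse: is every co-simple type in an $\NTP_2$ theory simple? He proved this for stably embedded types, and showed that it can fail in the presence of $\TP_2$.

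We settle these questions. Our approach to symmetry comes from Kruckman and Ramsey~\cite{KR}. Chernikov and Kaplan~\cite{CK} had proved that in $\NTP_2$ theories forking over a model implies quasi-dividing, and deduced that strict invariant types exist. Kruckman and Ramsey found that both statements hold in every theory if one speaks of Kim-forking instead of forking. We show that the same substitution removes $\NTP_2$ from Chernikov's symmetry theorem. In any theory, if $\tp(a/M)$ is simple, where $M$ is a model, and $b$ is arbitrary, then
\[
a\ind^f_M b \quad\Longleftrightarrow\quad b\ind^K_M a
\]
(Theorem~\ref{thm:symmetry}). Thus, while every type over $M$ has some Kim-strict invariant extension by~\cite{KR}, \emph{all} invariant extensions of a simple type are Kim-strict. In an $\NTP_2$ theory, Kim-forking and forking agree over models, and we recover Chernikov's theorem over models.

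The proof has two parts. In Section~\ref{sec:prelim}, we refine the Broom Lemma argument of~\cite{KR}: a Kim-forking formula with parameters in a simple type quasi-divides along an \emph{independent} family of conjugates. In Section~\ref{sec:symmetry}, we prove that suitable types of arbitrary tuples can be amalgamated over such a family. In Section~\ref{sec:examples}, we give a simple type which is not co-simple and for which forking is not symmetric. So the passage to Kim-forking is necessary.

The amalgamation theorem does not use the full strength of simplicity. It needs only that $P$ is $\NTP_2$ and \emph{internally simple}, meaning that the structure induced on its realizations has no tree property. In Section~\ref{sec:syntax}, we deduce that these two conditions characterize the simple types in any theory and over any set (Theorem~\ref{thm:syntax}). Co-simple types are internally simple, so Chernikov's question has a positive answer. There is also a dual characterization of co-simplicity. In the following picture, each dashed arrow holds under the indicated hypothesis on the type alone.
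\[
\xymatrix@C=5pc{
\text{simple}\ar@<.6ex>[r] &
\text{internally simple}\ar@<.6ex>@{-->}[l]^-{\NTP_2}\ar@<-.6ex>@{-->}[r]_-{\text{co-}\NTP_2} &
\text{co-simple}\ar@<-.6ex>[l]
}
\]

Apart from~\cite{KR}, the closest work is the following.
\begin{itemize}
\item Chernikov~\cite[Section 6]{Che} characterizes simple types in $\NTP_2$ theories by a ``co-independence theorem''. Theorem~\ref{thm:amalgamation} is a statement of that kind, and the idea of using such a statement to build a $\TP_2$ array, as in Proposition~\ref{prop:nodividing}, is his.
\item Mutchnik~\cite{Mut} studies types whose induced structure is $\NSOP_1$, and extends the independence theorem to them when the whole theory is $\NSOP_3$. Lemma~\ref{lem:two} is in the same spirit, but assumes nothing about the ambient theory.
\item Boxall, Kestner and Rakotonarivo~\cite{BKR} recently used a form of strict invariance in arbitrary theories to localize a different theorem, the definable $(p,q)$-theorem, to a single NIP formula.
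\end{itemize}
Section~\ref{sec:questions} lists some problems that remain.

\section{Preliminaries}\label{sec:prelim}

We work in a monster model $\monster$ of an arbitrary complete $L$-theory $T$. Sets, models and tuples are small, and tuples may be infinite. We fix a partial type $P(x)$ over a set $A$, with $x$ finite. A \emph{$P$-tuple} is a tuple of realizations of $P$. A \emph{$P$-base} is a set obtained by adding realizations of $P$ to $A$. We write $P^n$ for $P(x_1)\cup\dots\cup P(x_n)$.

\subsection{Tree properties}

Let $\varphi(z;w)$ be a formula. A tree $(c_\eta)_{\eta\in\omega^{<\omega}}$ \emph{witnesses $\TP$} for $\varphi$ if, for some $k$, each set $\{\varphi(z;c_{\eta^\frown\langle j\rangle}):j<\omega\}$ is $k$-inconsistent, while each \emph{path} $\{\varphi(z;c_{\sigma|i}):i<\omega\}$, $\sigma\in\omega^\omega$, is consistent. An array $(c_{i,j})_{i,j<\omega}$ \emph{witnesses $\TP_2$} for $\varphi$ if, for some $k$, each row $\{\varphi(z;c_{i,j}):j<\omega\}$ is $k$-inconsistent, while each \emph{path} $\{\varphi(z;c_{i,\sigma(i)}):i<\omega\}$ is consistent. A witness to $\TP_2$ can be rearranged into a witness to $\TP$.

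\begin{defn}
\
\begin{enumerate}
\item $P$ is \emph{simple} (respectively, $\NTP_2$) if no formula $\varphi(x;w)$ has a witness to $\TP$ (respectively, $\TP_2$) all of whose paths are consistent with $P(x)$.
\item $P$ is \emph{co-simple} (respectively, \emph{co-$\NTP_2$}) over $A$ if no $L(A)$-formula has a witness to $\TP$ (respectively, $\TP_2$) consisting of $P$-tuples.
\item $P$ is \emph{internally simple} over $A$ if no $L(A)$-formula has a witness to $\TP$ which consists of $P$-tuples and all of whose paths are realized by $P$-tuples.
\end{enumerate}
\end{defn}

The notions in (1) do not depend on $A$, and one may allow parameters in $\varphi$, since they can be absorbed into $w$.

\begin{fact}[{\cite[Sections 2 and 6]{Che}}]\label{fact:tuples}
In any theory, if $P$ is simple, then so is $P^n$ for all $n$. If $P$ is $\NTP_2$, then so is $P^n$ for all $n$.
\end{fact}

The second statement follows from the sub-multiplicativity of burden. By the first, a simple type is internally simple over every set containing $A$. A co-simple type is internally simple by definition.

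We will use the tree property through the following version of a standard argument.

\begin{lem}\label{lem:tree}
Let $\rho(z)$ and $\pi(w)$ be partial types over $A$. Suppose the $L(A)$-formula $\varphi(z;w)$ has a witness to $\TP$ which consists of realizations of $\pi$ and whose paths are consistent with $\rho$. Then there are a set $B\supseteq A$, a tuple $e\models\rho$, and a global type $q(w)\supseteq\pi$ finitely satisfiable in $B$, such that $\varphi(e;w)\in q$ and $\varphi(z;c)$ divides over $B$ for $c\models q|_B$.

We may take $B$ to be a model. Alternatively, we may take it to consist of $A$ and realizations of $\pi$.
\end{lem}

\begin{proof}
Let $\mu=|T|+|A|$. By compactness, there is such a tree of height $\mu^+$ and branching $(2^\mu)^+$, with parameters at the successor levels. Recursively choose a branch, with parameters $(c_\alpha)_{\alpha<\mu^+}$, and a continuous increasing chain $(B_\alpha)_{\alpha<\mu^+}$ of sets of the desired kind, of size at most $\mu$, so that $c_\alpha\in B_{\alpha+1}$ and infinitely many siblings of $c_\alpha$ realize $\tp(c_\alpha/B_\alpha)$. Then $\varphi(z;c_\alpha)$ divides over $B_\alpha$. Let $e$ realize $\rho$ and all the formulas $\varphi(z;c_\alpha)$.

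We claim that for some limit ordinal $\alpha$, every formula in $\tp(c_\alpha/B_\alpha)$ is satisfied by some $c_\beta$ with $\beta<\alpha$. Otherwise, choose a counterexample $\xi_\alpha$ for each limit $\alpha$. Its parameters lie in $B_\gamma$ for some $\gamma<\alpha$. By Fodor's lemma and the pigeonhole principle, $\xi_\alpha=\xi_{\alpha'}$ for some $\alpha<\alpha'$. Then $c_\alpha$ satisfies $\xi_{\alpha'}$, a contradiction.

For such an $\alpha$, put $B=B_\alpha$. Then $\tp(c_\alpha/B)\cup\{\varphi(e;w)\}$ is finitely satisfiable in $B$, so it extends to a global type $q$ as required.
\end{proof}

\subsection{Forking and dividing}

We write $a\ind^d_B b$ and $a\ind^f_B b$ when $\tp(a/Bb)$ does not divide, respectively fork, over $B$. The next definitions are from~\cite{KaR} and~\cite{KR}.

\begin{defn}
Let $M$ be a model.
\begin{enumerate}
\item A formula $\chi(y;c)$ \emph{Kim-divides} over $M$ if $\{\chi(y;c_i):i<\omega\}$ is inconsistent for a Morley sequence $(c_i)_{i<\omega}$ over $M$ in some global $M$-invariant extension of $\tp(c/M)$. A formula \emph{Kim-forks} over $M$ if it implies a finite disjunction of such formulas.
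\item We write $b\ind^{Kd}_M a$ and $b\ind^K_M a$ when no formula of $\tp(b/Ma)$ Kim-divides, respectively Kim-forks, over $M$.
\item A global $M$-invariant type $p$ is \emph{Kim-strict} if $b\ind^K_M a$ whenever $a\models p|_{Mb}$.
\end{enumerate}
\end{defn}

For the rest of this section, assume that $P$ is internally simple over $A$. The set $P(\monster)$, with the relations defined by $L(A)$-formulas, is a universal domain in the sense of Ben-Yaacov. It is thick, since these relations are closed under negation, and no formula has the tree property in it. Dividing of complete types in this domain agrees with dividing in $\monster$. So simplicity theory applies, in the following form. We reserve the undecorated symbol $\ind$ for $\ind^d$ between $P$-tuples over a $P$-base.

\begin{fact}[\cite{BY1,BY2}]\label{fact:internal}
On $P$-tuples and over $P$-bases, $\ind$ satisfies invariance, monotonicity, finite character, symmetry, transitivity, existence, extension, local character, and the independence theorem for Lascar strong types.
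\end{fact}

A family of $P$-tuples is \emph{independent} over $B$ if each member is independent from the earlier ones. As usual, the order does not matter, and disjoint subfamilies are independent from each other. Local character has the following familiar consequence.
\begin{itemize}
\item[(W)] For every $P$-base $B$ and $P$-tuple $c$, every sufficiently long $B$-independent sequence has a term which is independent from $c$ over $B$.
\end{itemize}

Call a $P$-base $B$ \emph{good} if the type over $B$ of every $P$-tuple has a global $B$-invariant extension. For instance, if $A$ is a model, then $A$ is good. Over a good base, $P$-tuples $a\equiv_B a'$ have the same Lascar strong type in $P(\monster)$: a Morley sequence over $Baa'$ in an invariant extension of their type continues each of them to a $B$-indiscernible sequence. Iterating the independence theorem, we obtain:
\begin{itemize}
\item[(IT)] Let $B$ be good and $(c_i)_{i<n}$ independent over $B$. If $a_0\equiv_B\dots\equiv_B a_{n-1}$ and $a_i\ind_B c_i$ for all $i$, then there is $a\ind_B c_0\dots c_{n-1}$ with $a\equiv_{Bc_i}a_i$ for all $i$.
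\end{itemize}

To bring in tuples from outside $P$, we use the following notion.

\begin{defn}
Let $B$ be a $P$-base, $a$ a $P$-tuple, and $b$ an arbitrary tuple. We say $a$ is \emph{free from $b$} over $B$ if for every $P$-tuple $c$ there is $a'\equiv_{Bb}a$ with $a'\ind_B c$.
\end{defn}

Freeness depends only on $\tp(ab/B)$, and it passes to subtuples of $a$ and of $b$.

\begin{lem}\label{lem:free}
Let $B$ be a $P$-base and $b$ a tuple. Independence and freeness are over $B$.
\begin{enumerate}
\item Let $X$ be a class of $P$-tuples of a fixed length, invariant under automorphisms fixing $Bb$. If, for every $P$-tuple $c$, some member of $X$ is independent from $c$, then some member of $X$ is free from $b$.
\item If $a$ is free from $b$ and $d$ is any tuple, then some $a'\equiv_{Bb}a$ is free from $bd$.
\item If $a$ is free from $b$, then for every $\kappa$ there is an independent sequence $(a_\alpha)_{\alpha<\kappa}$ of realizations of $\tp(a/Bb)$ which, as a single tuple, is free from $b$.
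\item If a partial type $\pi$ over $Bb$ is realized by all terms of an infinite $B$-indiscernible independent sequence of $P$-tuples, then $\pi$ is realized by a $P$-tuple free from $b$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose not. For each complete type $s$ over $Bb$ realized in $X$, choose a $P$-tuple $c_s$ from which no realization of $s$ is independent. Then no member of $X$ is independent from the concatenation of the $c_s$.

(2) Apply (1), over $Bbd$, to the realizations of $\tp(a/Bb)$.

(3) Given $c$, recursively choose $a_\alpha\equiv_{Bb}a$ with $a_\alpha\ind_B ca_{<\alpha}$. The resulting sequence is independent, and it is independent from $c$. Apply (1) to the class of independent $\kappa$-sequences in $\tp(a/Bb)$.

(4) By compactness and finite character, there are arbitrarily long independent sequences of $P$-tuples realizing $\pi$. Apply (W) and (1).
\end{proof}

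\subsection{An independent Broom Lemma}

In~\cite[Section 2.3]{KR}, by an argument credited there to Hanson, it is shown that a formula which Kim-forks over a model has finitely many conjugates with inconsistent conjunction. The conjugates are arranged in a tree, and each subtree has a prescribed type over just one parameter of the level below. We use the remaining freedom to make the conjugates independent.

\begin{thm}\label{thm:broom}
Suppose $A=M$ is a model and $P$ is internally simple over $M$. Let $a$ be a finite $P$-tuple and $\psi(y;z)$ an $L(M)$-formula. If $\psi(y;a)$ Kim-forks over $M$, then there is a finite $M$-independent sequence $(a_i)_{i<n}$ in $\tp(a/M)$ such that $\{\psi(y;a_i):i<n\}$ is inconsistent.
\end{thm}

\begin{proof}
Say that a finite independent sequence $\overline a=(a_i)_{i<n}$ in $\tp(a/M)$ \emph{forces} a formula $\Phi(y)$, with arbitrary parameters, if $\bigwedge_{i<n}\psi(y;a_i)\models\Phi(y)$. Call $\Phi$ \emph{forced} if some such sequence forces it. We must show that $\bot$ is forced. Conjugates are always taken over $M$.

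\medskip
\emph{Claim.} Suppose $\chi(y;c)$ Kim-divides over $M$, $c_i\equiv_M c$ for $i<\ell$, and
\[
\Delta(y)\vee\bigvee_{i<\ell}\chi(y;c_i)
\]
is forced. Then some finite disjunction of conjugates of $\Delta$ is forced.
\medskip

Let $\overline a$ force the displayed formula. Let $s$ be a global $M$-invariant extension of $\tp(c/M)$ witnessing Kim-dividing. By an \emph{$m$-chain} we mean a formula $\bigwedge_{u<m}\chi(y;c'_u)$, where $(c'_u)_{u<m}$ begins a Morley sequence for $s$ over $M$. For large $m$, all $m$-chains are inconsistent. So it suffices to prove, for each $m$, that some finite disjunction of $m$-chains and conjugates of $\Delta$ is forced. For $m=0$, take the $0$-chain $\top$.

Suppose $\Theta(y;d)$ is such a disjunction for $m$, where $d$ lists all its parameters, and let $\overline e$ force it. Take $c^*\models s|_{Md\overline e}$. We check that $\overline e$ is free from $c^*$ over $M$. Let $(\overline e^{\,n})_{n<\omega}$ be a Morley sequence over $M$ in an $M$-invariant extension of $\tp(\overline e/M)$. It is indiscernible and independent. If $c'$ realizes $s$ over $M$ and this sequence, then $\overline e^{\,n}c'\equiv_M\overline ec^*$ for all $n$, by invariance of $s$. So Lemma~\ref{lem:free}(4) applies.

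Since $c_i\equiv_M c^*$, freeness lets us choose $\overline e_i$ and then $d_i$, by recursion on $i<\ell$, so that
\[
d_i\overline e_ic_i\equiv_M d\overline ec^*\qquad\text{and}\qquad\overline e_i\ind_M\overline a\,\overline e_0\dots\overline e_{i-1}.
\]
The concatenation $\overline a\,\overline e_0\dots\overline e_{\ell-1}$ is independent. It forces each $\Theta(y;d_i)$, and hence it forces
\[
\Delta(y)\vee\bigvee_{i<\ell}\bigl(\Theta(y;d_i)\wedge\chi(y;c_i)\bigr).
\]
As $c_i\models s|_{Md_i}$, the conjunction of $\chi(y;c_i)$ with an $m$-chain occurring in $\Theta(y;d_i)$ is an $(m+1)$-chain. So the last formula implies a finite disjunction of $(m+1)$-chains and conjugates of $\Delta$. This proves the claim.

\medskip
By hypothesis, the one-term sequence $a$ forces a disjunction of Kim-dividing formulas $\chi_0,\dots,\chi_{r-1}$. If a finite disjunction of conjugates of $\chi_0,\dots,\chi_j$ is forced, then by the claim so is a finite disjunction of conjugates of $\chi_0,\dots,\chi_{j-1}$. After $r$ steps, the empty disjunction is forced.
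\end{proof}

\section{Amalgamation and Symmetry}\label{sec:symmetry}

Until the end of Proposition~\ref{prop:nodividing}, we assume that $P$ is $\NTP_2$ and internally simple over $A$, and that $B$ is a good $P$-base. Independence and freeness are over $B$.

Our first aim is to amalgamate types of an arbitrary tuple over independent $P$-tuples. A failure of amalgamation is expressed by a formula about $P$-tuples alone. The independence theorem inside $P$ then lets us reproduce that failure in an array.

\begin{lem}\label{lem:two}
Suppose $a\ind_B a'$, $b\equiv_B b'$, $a$ is free from $b$, and $a'$ is free from $b'$. Then there is $b^*$ with $ab^*\equiv_B ab$ and $a'b^*\equiv_B a'b'$.
\end{lem}

\begin{proof}
Let $t(z,y)=\tp(ab/B)$, $t'(z',y)=\tp(a'b'/B)$ and $r(z,z')=\tp(aa'/B)$. Suppose the conclusion fails. Then there are $\psi\in t$ and $\psi'\in t'$ such that $r$ contains
\[
\theta(z,z'):=\neg\exists y\,\bigl(\psi(z,y)\wedge\psi'(z',y)\bigr).
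\]
Let $\chi(z';y,z)$ be $\psi'(z',y)\wedge\theta(z,z')$. Since $b\equiv_B b'$, the type $t'(z',b)$ is consistent and its realizations are free from $b$. So it has independent families of realizations of every finite size.

\medskip
\emph{Claim.} Let $F$ be a finite independent family of realizations of $t'(z',b)$, partitioned as $F_0\sqcup\dots\sqcup F_{n-1}$. Then there are $(b_j,e_j)_{j<n}$ such that the formulas $\chi(z';b_j,e_j)$ are pairwise inconsistent and each $f\in F_j$ satisfies $\chi(z';b_j,e_j)$.
\medskip

As $a$ is free from $b$, we can choose realizations $\overline a=(a_j)_{j<n}$ of $t(z,b)$ with $a_j\ind_B Fa_{<j}$. Fix $j<n$. The tuple $a_{<j}$ and the members of $F_j$ form an independent family. By (IT), there is $a_j^*$ such that
\[
a_j^*\equiv_{Ba_{<j}}a_j,\qquad a_j^*f\models r\ \text{ for all }f\in F_j,\qquad a_j^*\ind_B a_{<j}F_j.
\]
Then $a_{<j}a_j^*\ind_B F_j$. By extension, we can prolong $a_{<j}a_j^*$ to a tuple $\overline a^{\,j}\equiv_B\overline a$ with $\overline a^{\,j}\ind_B F_j$.

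The sets $F_0,\dots,F_{n-1}$ are independent. By (IT) again, there is $\overline e=(e_j)_{j<n}$ with $\overline e\equiv_{BF_j}\overline a^{\,j}$ for all $j$. In particular $e_{<j}F_j\equiv_B a_{<j}F_j$, so we can choose $b_j$ with
\[
e_{<j}F_jb_j\equiv_B a_{<j}F_jb.
\]
Each $f\in F_j$ satisfies $\psi'(f,b_j)$ and $\theta(e_j,f)$, as required. If $i<j$, then $\psi(e_i,b_j)$ holds, so $\psi'(z',b_j)\wedge\theta(e_i,z')$ is inconsistent by the definition of $\theta$. This proves the claim.

\medskip
Given $m,n<\omega$, take a family $F=(f_\sigma)_{\sigma\in n^m}$ as in the claim. For each $i<m$, apply the claim to the partition of $F$ according to the value of $\sigma(i)$. We obtain $m$ rows, each consisting of $n$ pairwise inconsistent instances of $\chi$, and the path $\sigma$ through these rows is realized by $f_\sigma$. Only finitely many variables occur in $\chi$. So by compactness some $P^\ell$ has $\TP_2$, contrary to Fact~\ref{fact:tuples}.
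\end{proof}

\begin{thm}\label{thm:amalgamation}
Let $a_0,\dots,a_{n-1}$ be independent $P$-tuples. Suppose $b_0\equiv_B\dots\equiv_B b_{n-1}$ and each $a_i$ is free from $b_i$. Then there is $b$ such that $a_ib\equiv_B a_ib_i$ for all $i<n$ and $a_0\dots a_{n-1}$ is free from $b$.
\end{thm}

\begin{proof}
By induction, it suffices to treat $n=2$. Let $t_i=\tp(a_ib_i/B)$ and $r=\tp(a_0a_1/B)$. Let $X$ be the class of pairs $uv\models r$ with $ub_0\models t_0$ and $vb_0\models t_1$. It is enough to find a member of $X$ which is free from $b_0$, since an automorphism over $B$ will move it to $a_0a_1$. By Lemma~\ref{lem:free}(1), it is enough to find a member of $X$ independent from a given $P$-tuple $c$.

Let $\kappa$ be large enough for (W) to apply to $c$. By Lemma~\ref{lem:free}(3), there are independent sequences $\overline u=(u_\alpha)_{\alpha<\kappa}$ in $\tp(a_0/Bb_0)$ and $\overline w=(w_\alpha)_{\alpha<\kappa}$ in $\tp(a_1/Bb_1)$, free from $b_0$ and from $b_1$ respectively. We choose $\overline v=(v_\alpha)_{\alpha<\kappa}$ by recursion so that
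\[
v_{\le\alpha}\equiv_B w_{\le\alpha},\qquad u_\alpha v_\alpha\models r,\qquad v_\alpha\ind_B\overline u\,v_{<\alpha}.
\]
At stage $\alpha$ we have $v_{<\alpha}\ind_B u_\alpha$. So (IT) gives the first two conditions together with $v_\alpha\ind_B u_\alpha v_{<\alpha}$, and extension gives the third.

Now $\overline u\ind_B\overline v$, and $\overline v$ is free from any $b'$ with $\overline vb'\equiv_B\overline wb_1$. By Lemma~\ref{lem:two}, there is $b^*$ with $u_\alpha b^*\models t_0$ and $v_\alpha b^*\models t_1$ for all $\alpha$. After applying an automorphism over $B$, we may assume $b^*=b_0$. Then $(u_\alpha v_\alpha)_{\alpha<\kappa}$ is an independent sequence in $X$. By (W), one of its terms is independent from $c$.
\end{proof}

\begin{prop}\label{prop:nodividing}
Let $p(z)$ be the type of a $P$-tuple over $B$, and suppose $\{\varphi(z;b_j):j<\omega\}$ is $k$-inconsistent. Then for some $j$, no realization of $p(z)\cup\{\varphi(z;b_j)\}$ is free from $b_j$.
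\end{prop}

\begin{proof}
Suppose that for each $j$ there is such a realization $a_j$. By Lemma~\ref{lem:free}(2), we may assume $a_j$ is free from $\overline b=(b_l)_{l<\omega}$. Given $m,n<\omega$, let $(f_\sigma)_{\sigma\in n^m}$ be an independent family of realizations of $p$. For each $i<m$, Theorem~\ref{thm:amalgamation} provides $\overline b^{\,i}=(b^i_j)_{j<\omega}$ with
\[
f_\sigma\overline b^{\,i}\equiv_B a_{\sigma(i)}\overline b\qquad\text{for all }\sigma\in n^m.
\]
Each row $\{\varphi(z;b^i_j):j<n\}$ is $k$-inconsistent, and the path $\sigma$ is realized by $f_\sigma$. By compactness, this contradicts Fact~\ref{fact:tuples}.
\end{proof}

We now drop the standing assumptions and prove the symmetry theorem.

\begin{thm}\label{thm:symmetry}
Let $P$ be a simple partial type over $A$, in an arbitrary theory, and let $M\supseteq A$ be a model. For a $P$-tuple $a$ and any tuple $b$, the following are equivalent:
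\begin{enumerate}
\item $a\ind^f_M b$.
\item $a$ is free from $b$ over $M$.
\item $b\ind^K_M a$.
\item $b\ind^{Kd}_M a$.
\end{enumerate}
Conversely, if $P$ is not simple, then there are a model $M\supseteq A$, $a\models P$, and $b$ for which (3) holds and (1) fails.
\end{thm}

\begin{proof}
Regard $P$ as a type over $M$. It is $\NTP_2$ and internally simple over $M$, and $M$ is a good base. So all the results above apply.

(1)$\implies$(2). Given a $P$-tuple $c$, extension for non-forking gives $a'\equiv_{Mb}a$ with $a'\ind^f_M bc$. In particular $a'\ind_M c$.

(2)$\implies$(1). Suppose $\tp(a/Mb)$ implies a finite disjunction of formulas dividing over $M$. By Lemma~\ref{lem:free}(2), we may assume that $a$ is free from their parameters. It satisfies one of them, say $\varphi(z;d)$. Let $(d_j)_{j<\omega}$ witness that $\varphi(z;d)$ divides over $M$. As $d_j\equiv_M d$, each $\tp(a/M)\cup\{\varphi(z;d_j)\}$ has a realization free from $d_j$. This contradicts Proposition~\ref{prop:nodividing}.

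(2)$\implies$(3). Suppose $\psi(y;a)\in\tp(b/Ma)$ Kim-forks over $M$. Passing to a subtuple, we may assume $a$ is finite. By Theorem~\ref{thm:broom}, there is an independent sequence $(a_i)_{i<n}$ in $\tp(a/M)$ with $\{\psi(y;a_i):i<n\}$ inconsistent. By Theorem~\ref{thm:amalgamation}, there is $b^*$ with $a_ib^*\equiv_M ab$ for all $i<n$. Then $b^*$ satisfies all the $\psi(y;a_i)$, a contradiction.

(3)$\implies$(4) is immediate.

(4)$\implies$(2). Let $(a_i)_{i<\omega}$ be a Morley sequence over $M$ in an $M$-invariant extension of $\tp(a/M)$. It is indiscernible and independent. By (4), compactness and an automorphism, we may assume that every $a_i$ realizes $\tp(a/Mb)$. Apply Lemma~\ref{lem:free}(4).

Finally, suppose $P$ is not simple. Lemma~\ref{lem:tree} gives a model $M$, $a\models P$, and a global type $q$ finitely satisfiable in $M$. For $b\models q|_{Ma}$, the type $\tp(a/Mb)$ divides over $M$. But $\tp(b/Ma)$ is finitely satisfiable in $M$, so it neither forks nor Kim-forks over $M$.
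\end{proof}

It follows that, over realizations of a simple type, Kim-independence satisfies Kim's Lemma and the independence theorem whatever the ambient theory.

\begin{cor}\label{cor:kim}
Let $P$ be a simple partial type over a model $M$, and let $a,a'$ be $P$-tuples.
\begin{enumerate}
\item Every global $M$-invariant extension of $\tp(a/M)$ is Kim-strict.
\item If $\psi(y;a)$ Kim-forks over $M$, then it divides along Morley sequences for every global $M$-invariant extension of $\tp(a/M)$.
\item If $a\ind^f_M a'$, $b\equiv_M b'$, $b\ind^K_M a$ and $b'\ind^K_M a'$, then there is $b^*\ind^K_M aa'$ with $b^*\equiv_{Ma}b$ and $b^*\equiv_{Ma'}b'$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorem~\ref{thm:symmetry}, as invariant types do not fork. For (2), suppose $b$ satisfies $\psi(y;a_i)$ for all terms $a_i$ of such a Morley sequence. By Lemma~\ref{lem:free}(4), some $a^*\equiv_M a$ satisfying $\psi(b;z)$ is free from $b$. Then $b\ind^K_M a^*$, a contradiction. Part (3) is Theorem~\ref{thm:amalgamation}, translated by Theorem~\ref{thm:symmetry}.
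\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Generic sections}

We show that Kim-forking cannot be replaced by forking in Theorem~\ref{thm:symmetry}. The example is the theory of parametrized equivalence relations, with a sort added for the equivalence classes.

The language has three sorts $C$, $D$, $F$, a function $\pi\colon C\to D$, and a function $F\times D\to C$, written $(f,d)\mapsto f(d)$. Consider the class of finite structures satisfying $\pi(f(d))=d$, so that the elements of $F$ name sections of $\pi$. This class is hereditary and uniformly locally finite. To amalgamate two structures, take their disjoint union over the base and add a new element of $C$ for each value $f(d)$ not yet defined. So there is a Fra\"iss\'e limit, and its theory $T_{\mathrm{sec}}$ eliminates quantifiers.

\begin{lem}\label{lem:sections}
In $T_{\mathrm{sec}}$, the partial type $x\in C$ is simple.
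\end{lem}

\begin{proof}
By Lemma~\ref{lem:tree}, it suffices to show that $c\ind^d_M b$ whenever $c\in C$ and $\tp(b/Mc)$ is finitely satisfiable in a model $M$. We may assume $c\notin M$. Let $N$ be the substructure generated by $Mb$, and let $d=\pi(c)$. By finite satisfiability, $c\notin N$, and if $d\in N$ then $d\in M$.

If $d\in M$, then $\tp(c/N)$ just says that $c$ is a new point of the fiber over $d$. This type has a global $M$-invariant extension.

If $d\notin N$, then $\tp(c/N)$ is determined by this fact and by an equivalence relation $\sim$ on $F(N)\cup\{*\}$: we put $f\sim g$ if $f(d)=g(d)$, and $f\sim *$ if $f(d)=c$. Let $(N_i)_{i<\omega}$ be an $M$-indiscernible sequence in $\tp(N/M)$, and let $\sim_i$ be the copy of $\sim$ on $F(N_i)\cup\{*\}$. These sets form a $\Delta$-system, and the $\sim_i$ agree on its root. Hence the equivalence relation generated by their union restricts to each $\sim_i$. Adjoin to the structure generated by the $N_i$ a new fiber, whose points are the classes of this relation, each section taking its own class as its value. By quantifier elimination, the class of $*$ realizes all the copies of $\tp(c/N)$.
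\end{proof}

\begin{thm}\label{thm:example}
Let $M\models T_{\mathrm{sec}}$. There is a simple type $p\in S(M)$ which is not co-simple over $M$. Moreover, there are $c\models p$ and $f$ such that $c\ind^f_M f$, while $\tp(f/Mc)$ divides over $M$.
\end{thm}

\begin{proof}
Let $p(x)$ say that $x\in C$, that $\pi(x)\notin M$, and that $x$ and the elements $g(\pi(x))$, for $g\in F(M)$, are pairwise distinct. This is a complete type, and it is simple by Lemma~\ref{lem:sections}.

Choose distinct realizations $(c_{i,j})_{i,j<\omega}$ of $p$ such that $\pi(c_{i,j})=\pi(c_{i',j'})$ exactly when $i=i'$. Let $\varphi(y;x)$ be $y(\pi(x))=x$. Each row of instances of $\varphi$ is $2$-inconsistent, and each path is consistent by genericity. So $p$ is not co-$\NTP_2$, and hence not co-simple.

Let $c=c_{0,0}$ and let $f$ satisfy $\varphi(y;c)$. The first row shows that $\varphi(y;c)$ divides over $M$. Note that $f\notin M$. Consider the global extension of $p$ which says that $\pi(x)\notin\monster$ and that $g(\pi(x))=x$ for all $g\in F(\monster)\setminus M$. It is $M$-invariant and extends $\tp(c/Mf)$. Thus $c\ind^f_M f$.
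\end{proof}

\subsection{Non-example: a neighborhood in the Henson graph}

The following example of Chernikov~\cite[Section 6]{Che} shows that internal simplicity alone does not imply simplicity. Let $M$ be a model of the theory of the generic triangle-free graph, fix $m\in M$, and let $p(x)$ be the type of a new vertex whose only neighbor in $M$ is $m$. There are no edges between realizations of $p$, so the induced structure is that of a pure set. In fact $p$ is co-simple.

Take new vertices $b_{i,j}$ and $b'_{i,j}$ with no neighbors in $M$, whose only edges join $b_{i,j}$ to $b'_{i,l}$ for $j\neq l$. This array witnesses $\TP_2$ for $xRy\wedge xRy'$, and its paths are consistent with $p$. So $p$ is not $\NTP_2$.

\section{Syntax}\label{sec:syntax}

Both examples above contain an instance of $\TP_2$. We now prove that this is the only obstruction to the equivalence of simplicity, co-simplicity and internal simplicity.

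One point needs care. A witness to the tree property leads to a model $M$, but we do not yet know that internal simplicity survives when $M$ is named. So we first replace $M$ by a base inside $P$.

\begin{lem}\label{lem:base}
Let $M\supseteq A$ be a model and $p\supseteq P$ a global type finitely satisfiable in $M$. Let $I_j$, for $j<\omega$, be Morley sequences for $p$ over $M$. Then there is a good $P$-base $B$ over which the $I_j$ are indiscernible, independent, and all of the same type.
\end{lem}

\begin{proof}
We build global types $s_0\subseteq s_1\subseteq\cdots$ of longer and longer $P$-tuples, each finitely satisfiable in $M$. Let $s_0$ be the type of the empty tuple. Given $s_n$, consider $s_n\otimes p$. Over a set $E\supseteq M$, this is the type of $Cd$, where $d\models p|_E$ and $C\models s_n|_{Ed}$. It is finitely satisfiable in $M$. Let $Cd$ realize it over $M$. Choose a $P$-tuple $C'$ such that every $L(AC)$-formula satisfied by a $P$-tuple is satisfied by a tuple from $C'$. As $M$ is a model, $(s_n\otimes p)\cup\tp(CdC'/M)$ is finitely satisfiable in $M$. Extend it to a global type $s_{n+1}$ finitely satisfiable in $M$.

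Now let $C$ realize $\bigcup_n s_n$ over $M\cup\bigcup_j I_j$. Write $C_n$ and $d_n$ for the parts of $C$ corresponding to the two factors of $s_n\otimes p$. Put $B=AC$. By construction, the type over $B$ of any $P$-tuple is finitely satisfiable in $B$. So $B$ is good.

Since $\bigcup_n s_n$ is $M$-invariant, the $I_j$ are indiscernible and of the same type over $MC$, hence over $B$. Write $I_j=(a_i)_{i<\omega}$. For all $i$ and $n$ we have $a_{<i}a_i\equiv_M a_{<i}d_n$, because $d_n\models p|_{MI_j}$. As $C_n$ realizes the $M$-invariant type $s_n$ over $MI_jd_n$, it follows that
\[
a_i\equiv_{MC_na_{<i}}d_n.
\]
Thus $\tp(a_i/Ba_{<i})$ is finitely satisfiable in $B$, and so it does not divide over $B$.
\end{proof}

\begin{thm}\label{thm:syntax}
Let $P$ be a partial type over a set $A$, in an arbitrary theory.
\begin{enumerate}
\item $P$ is simple if and only if it is $\NTP_2$ and internally simple over $A$.
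\item $P$ is co-simple over $A$ if and only if it is co-$\NTP_2$ and internally simple over $A$.
\end{enumerate}
\end{thm}

\begin{proof}
The forward implications follow from the definitions and Fact~\ref{fact:tuples}. Assume $P$ is internally simple over $A$.

(1) Suppose $P$ is $\NTP_2$ but not simple. By Lemma~\ref{lem:tree}, there are a model $M\supseteq A$, $a\models P$, a global type $q(y)$ finitely satisfiable in $M$ containing a formula $\varphi(a;y)$, and realizations $(b_j)_{j<\omega}$ of $q|_M$ such that $\{\varphi(x;b_j):j<\omega\}$ is $k$-inconsistent for some $k$.

Let $p$ be a global extension of $\tp(a/M)$ finitely satisfiable in $M$, and let $I$ be a Morley sequence for $p$ over $M$. If $b\models q|_{MI}$, then all terms of $I$ satisfy $\varphi(x;b)$, by invariance of $q$. As $b_j\equiv_M b$, there is for each $j$ a sequence $I_j\equiv_M I$ all of whose terms satisfy $\varphi(x;b_j)$.

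Take $B$ as in Lemma~\ref{lem:base}, and let $p'$ be the common type over $B$ of the terms of the $I_j$. By Lemma~\ref{lem:free}(4), each $p'(x)\cup\{\varphi(x;b_j)\}$ has a realization free from $b_j$ over $B$. This contradicts Proposition~\ref{prop:nodividing}.

(2) This is the usual construction of an array from a strict type, as in~\cite{CK} and~\cite[Section 6]{Che}. Suppose $P$ is not co-simple. By Lemma~\ref{lem:tree}, there are a $P$-base $B$, a global type $q(w)$ of a $P$-tuple which is finitely satisfiable in $B$ and contains a formula $\varphi(e;w)$, and a $B$-indiscernible sequence $I$ in $q|_B$ along which $\varphi(z;w)$ is $k$-inconsistent.

We choose rows $I_n\equiv_B I$ recursively. Given $I_{<n}$, let $c\models q|_{BI_{<n}}$. Then $c\ind_B I_{<n}$, so $I_{<n}\ind_B c$ by Fact~\ref{fact:internal}. Hence there is $I_n\equiv_B I$ which starts with $c$ and is indiscernible over $BI_{<n}$. All its terms realize $q|_{BI_{<n}}$. So every path through the rows is a Morley sequence for $q$ over $B$. Such a sequence is conjugate over $B$ to a Morley sequence over $Be$, whose terms all satisfy $\varphi(e;w)$. Thus the rows witness $\TP_2$, and $P$ is not co-$\NTP_2$.
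\end{proof}

\begin{cor}
Suppose $T$ is $\NTP_2$. For a partial type $P$ over any set $A$, the following are equivalent:
\begin{enumerate}
\item $P$ is simple.
\item $P$ is co-simple over $A$.
\item $P$ is internally simple over $A$.
\end{enumerate}
In particular, co-simplicity and internal simplicity are preserved by naming arbitrary parameters.
\end{cor}

\begin{proof}
Every type in an $\NTP_2$ theory is $\NTP_2$ and co-$\NTP_2$, so Theorem~\ref{thm:syntax} applies. Condition (1) does not depend on $A$.
\end{proof}

\section{Questions}\label{sec:questions}

Theorem~\ref{thm:syntax} holds over arbitrary sets, but Theorem~\ref{thm:symmetry} is confined to models, because the definition of Kim-forking uses invariant types.

\begin{quest}
Let $a$ realize a simple type over a set $A$. Is $a\ind^f_A b$ equivalent to the consistency of $\tp(b/Aa)$ along every non-forking Morley sequence in $\tp(a/A)$?
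\end{quest}

For an $\NTP_2$ type, we have seen that simplicity can be read off from the induced structure, with no assumption of stable embeddedness. The same might be true of numerical invariants.

\begin{quest}
If $P$ is $\NTP_2$, can its burden be computed using only patterns whose parameters are $P$-tuples?
\end{quest}

The proof of Theorem~\ref{thm:broom} uses little about independence inside $P$, whereas Theorem~\ref{thm:amalgamation} depends on $\NTP_2$. We do not know how far the conclusions extend beyond simple types.

\begin{quest}
Let $P$ be a partial type over a model $M$ such that no formula has $\mathrm{SOP}_1$ with paths realized by $P$-tuples. Is every global $M$-invariant extension of $P$ Kim-strict?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BY1}
I.~Ben-Yaacov, \emph{Simplicity in compact abstract theories}, J. Math. Log. \textbf{3} (2003), 163--191.

\bibitem{BY2}
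I.~Ben-Yaacov, \emph{Thickness, and a categoric view of type-space functors}, Fund. Math. \textbf{179} (2003), 199--224.

\bibitem{BKR}
G.~J. Boxall, C.~Kestner, and T.~Rakotonarivo, \emph{Local definable $(p,q)$-theorem and a refinement}, preprint, arXiv:2610.21738, 2026.

\bibitem{Che}
A.~Chernikov, \emph{Theories without the tree property of the second kind}, Ann. Pure Appl. Logic \textbf{165} (2014), 695--723.

\bibitem{CK}
A.~Chernikov and I.~Kaplan, \emph{Forking and dividing in $\NTP_2$ theories}, J. Symb. Log. \textbf{77} (2012), 1--20.

\bibitem{HKP}
B.~Hart, B.~Kim, and A.~Pillay, \emph{Coordinatisation and canonical bases in simple theories}, J. Symb. Log. \textbf{65} (2000), 293--309.

\bibitem{KaR}
I.~Kaplan and N.~Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. \textbf{22} (2020), 1423--1474.

\bibitem{KP}
B.~Kim and A.~Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic \textbf{88} (1997), 149--164.

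\bibitem{KR}
A.~Kruckman and N.~Ramsey, \emph{A New Kim's Lemma}, Model Theory \textbf{3} (2024), no.~3; arXiv:2309.02718.

\bibitem{Mut}
S.~Mutchnik, \emph{Properties of independence in $\NSOP_3$ theories}, preprint, 2023.

\end{thebibliography}

\end{document}
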